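\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{times}

\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\runin}[1]{\vspace{0.1in}\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On the Smoothed Complexity of Computing an Equilibrium in\\ Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider simultaneous second price auctions with submodular bidders, and ask whether insisting on an exact pure Nash equilibrium makes welfare maximization harder. Dobzinski, Fu, and Kleinberg showed that it does not when the number of bidders is constant.

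We show that it does not for \emph{any} number of bidders, unless many bidders have almost the same value for some single item. Our deterministic algorithm uses value queries to turn an arbitrary allocation into an exact no-overbidding equilibrium with at least the same welfare. It runs in expected polynomial time whenever the single-item values have bounded densities and are independent across bidders. It even suffices to multiply each valuation by one random number close to $1$. In these settings we obtain exact equilibria with the optimal approximation ratio of $1-1/e$. The perturbation does not make local search easy: we prove that finding a locally optimal allocation still takes exponential communication. The worst case, with many-way near ties, is not settled here.
\end{abstract}

\section{Introduction}

The case for simple auctions rests largely on theorems about their equilibria. When items are sold in parallel single-item auctions, every equilibrium has good welfare under mild assumptions (e.g., \cite{CKS,BR11,FFGL13}). Such theorems do not say how an equilibrium is reached. Approximation algorithms have the opposite weakness. They find good allocations quickly, but give the bidders no reason to stay there.

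One would like to have both: run the best available algorithm, and then repair its output into an equilibrium without giving up welfare. This paper shows how to do so for any number of submodular bidders, outside a thin set of degenerate instances.

\runin{The Setting.} There are $n\ge 2$ bidders and a set $M$ of $m$ items. Bidder $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. We write $v_i(T|S)=v_i(S\cup T)-v_i(S)$ and identify an item $j$ with the set $\{j\}$. All valuations are \emph{submodular}, that is, $v_i(j|S)$ does not increase as $S$ grows. We call $u_{ij}=v_i(\{j\})$ a \emph{single-item value}. The welfare of an allocation $S=(S_1,\ldots,S_n)$ is $W(S)=\sum_i v_i(S_i)$, and $\OPT$ is the maximum welfare. Algorithms access the valuations by value queries. Running time counts queries, comparisons, and arithmetic operations.

In a simultaneous second price auction, bidder $i$ submits a bid $b_i(j)\ge0$ for each item $j$. Each item goes to a highest bidder, who pays the highest competing bid. An \emph{equilibrium} always means an exact pure Nash equilibrium with no overbidding, in the strong sense that $\sum_{j\in T}b_i(j)\le v_i(T)$ for every bidder $i$ and every bundle $T$.

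\runin{Our Goal: Equilibria at No Cost in Welfare.} Christodoulou, Kov\'acs, and Schapira \cite{CKS} showed that the greedy algorithm of \cite{LLN06} produces an equilibrium with at least half of the optimal welfare, and asked whether one can do better in polynomial time. If incentives are ignored, the best ratio achievable with value queries is $1-1/e\approx0.632$ \cite{V08,CCPV11,MSV08}.

Dobzinski, Fu, and Kleinberg \cite{DFK} proposed a black-box approach: convert a given allocation into an equilibrium with at least the same welfare. They do this in polynomial time for budget additive bidders, and when each item has a constant number of competitors. For general submodular bidders their running time is pseudo-polynomial or exponential in $n$. Anshelevich and Sekar \cite{AS15} reach the ratio $1-1/e$ for any $n$, but only with an approximate equilibrium. For exact equilibria and general $n$, the best published ratio we know is $0.5096$. It follows from running the greedy algorithm on the items in random order \cite{KMZ15,BFFG19}.

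Our main result is a lossless conversion whose exponent depends only on how many bidders are nearly \emph{tied} for an item. Let $t\ge1$ and $0<\gamma\le1$. Call an instance \emph{$(t,\gamma)$-separated} if, for every item, the single-item values $a_1\ge\cdots\ge a_n$ of the bidders satisfy $a_{s+t}\le(1-\gamma)a_s$ for all $s\le n-t$. Nothing is assumed about bundles of two or more items, or about the magnitudes of the values.

\runin{Theorem:} In a $(t,\gamma)$-separated instance with any number of submodular bidders, every allocation can be converted deterministically into an equilibrium with at least the same welfare, in time $\poly(n,m)\cdot(m+1)^{t-1}/\gamma$.

\vspace{0.1in}\noindent The case $\gamma=1$ says that each item has at most $t$ competitors, and is the theorem of \cite{DFK}. With $\gamma=1/\poly(n,m)$, every bidder may compete for every item, and almost every instance is $(2,\gamma)$-separated. We make this precise in the framework of smoothed analysis \cite{ST04,BV06}.

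\runin{Theorem:} Suppose that one of the following holds.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item The valuations are $\lambda_1v_1,\ldots,\lambda_nv_n$, where the $v_i$ are arbitrary submodular valuations and the $\lambda_i\in(0,1]$ are independent with densities at most $\phi$.
\item The single-item values lie in $[0,1]$, have densities at most $\phi$, and are independent across bidders. After seeing them, an adversary extends them to submodular valuations.
\end{enumerate}
Then every allocation can be converted into an equilibrium with at least the same welfare in expected time $\poly(n,m)\cdot\phi$. In particular, an equilibrium with expected welfare at least $(1-1/e)\OPT$ can be found in expected polynomial time.

\vspace{0.1in}\noindent The ratio $1-1/e$ is optimal in the first model as well. The random numbers may also be supplied by the seller. If he weights the bidders by independent random factors in $[1-\eps,1]$, then for \emph{every} submodular profile an exact equilibrium of the weighted auction with ratio $1-1/e-\eps$ can be found in expected polynomial time (Corollary~\ref{cor:weighted}).

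A \emph{local maximum} is an allocation of all items whose welfare cannot be increased by moving one item. Every local maximum supports an equilibrium \cite{CKS}, and perturbations are known to speed up local search in several other problems \cite{ABPW17,GGM22}. One might suspect that this explains our result. It does not. Building on the worst-case bound of Babichenko, Dobzinski, and Nisan \cite{BDN19}, we prove:

\runin{Theorem:} Finding a local maximum for two submodular bidders takes $2^{\Omega(m)}$ communication, even after the two valuations are multiplied by random numbers from $[1/2,1]$.

\runin{Why Near Ties Are the Only Obstacle.} The procedure of \cite{DFK} lets a bidder steal an item whenever his marginal value for it exceeds the holder's bid. Every steal increases the welfare, but possibly by a tiny amount. Our first observation is that the holder can bid a little more than his marginal value on all his items at once, unless that marginal value is already close to his single-item value. So a steal with a tiny gain is needed only when the thief's single-item value is almost as large as the holder's, or larger. In the absence of near ties, each steal therefore either gains a lot or moves the item up in a \emph{fixed} ranking of the bidders.

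Here ``a lot'' is relative to the value of the item, and the values may span exponentially many scales. Our second idea is to keep an account of the gains for each item. Once the account covers the item's contribution to the welfare, we remove the item from the market. The removed items are allocated greedily at the very end, which cannot destroy an equilibrium. Finally, small groups of nearly tied bidders are handled by the procedure TOP-STEAL of \cite{DFK}.

\runin{What We Do Not Prove.} We do not settle the worst-case question of whether an equilibrium with ratio $1-1/e$ can always be found in polynomial time. Our results do restrict what a hard instance can look like. It must have an item for which many bidders are nearly tied. By Theorem~\ref{thm:main}, it must also have a bidder for whom some marginal value is below the single-item value, but only by a tiny fraction.

\section{Algorithms for Bidders with Submodular Valuations}\label{sec:alg}

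We first describe the allocations that support an equilibrium. We then analyze a simple stealing procedure that contains the first idea, and finally give the main algorithm.

In this section an allocation may leave items unallocated. For a vector $x$ we write $x(T)=\sum_{j\in T}x_j$. Fix an allocation and an item $j\in S_i$. We call $i$ the \emph{holder} of $j$ and put
\[
u_j=u_{ij},\qquad \mu_j=v_i(j|S_i-j),\qquad q_j=\max_{i'\ne i}v_{i'}(j|S_{i'}).
\]
The number $v_{i'}(j|S_{i'})$ is the \emph{offer} of $i'$ for $j$. Bidder $i'$ \emph{steals} $j$ by moving it to his own bundle. The welfare then changes by his offer minus $\mu_j$, which we call the \emph{gain} of the steal. Building a set $T\subseteq S_i$ one item at a time, starting with $j$, submodularity gives
\begin{equation}\label{eq:first}
v_i(T)\ \ge\ u_j+\mu(T-j)\ =\ \mu(T)+(u_j-\mu_j)\qquad\text{for all } j\in T\subseteq S_i .
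\end{equation}

\begin{definition}
A set $T\subseteq S_i$ is \emph{violated} if $q(T)>v_i(T)$. An allocation is \emph{stable} if it has no violated set.
\end{definition}

Stability is a variant of the conditional equilibria of \cite{FKL12} and the core stable solutions of \cite{AS15}. The next lemma is routine, and is proved in the appendix. Its greedy step is the argument of \cite{CKS}.

\begin{lemma}\label{lem:stable}
Stability can be tested in polynomial time. Given a stable allocation $S$, possibly with unallocated items, one can compute in polynomial time bids that form an equilibrium with welfare at least $W(S)$ under every tie-breaking rule.
\end{lemma}

Our main algorithm rests on the following claim.

\begin{claim}\label{cl:key}
Let $T\subseteq S_i$ be an inclusion-minimal violated set, and let $j\in T$. Then $q_j>\mu_j$, and some steal has gain greater than $(u_j-\mu_j)/m$.
\end{claim}
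\begin{proof}
By minimality $q(T-j)\le v_i(T-j)$. Hence $q_j>v_i(j|T-j)\ge\mu_j$. By \eqref{eq:first},
\[
\sum_{k\in T}(q_k-\mu_k)\ >\ v_i(T)-\mu(T)\ \ge\ u_j-\mu_j .
\]
Each of the at most $m$ terms on the left is the gain of a steal.
\end{proof}

\noindent\textbf{The Balanced Stealing Procedure}
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item Start with any allocation of all the items.
\item\label{st:bid} Each bidder $i$ bids $b_j=\mu_j+(u_j-\mu_j)/|S_i|$ on each $j\in S_i$.
\item If some offer for some item $j$ exceeds $b_j$, perform any one such steal and return to Step~\ref{st:bid}. Otherwise stop.
\end{enumerate}

This is the iterative stealing procedure of \cite{DFK} with a different bidding rule. There, a bidder orders his items and bids their successive marginal values. Here, in the spirit of the Shapley value, every item is treated as first with weight $1/|S_i|$.

\begin{theorem}\label{thm:balanced}
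Suppose that for every item, the positive single-item values of any two bidders differ by at least $\Gamma>0$. However the steals are chosen, each one increases the welfare, and the procedure stops at a stable allocation after at most $nm(1+\OPT/\Gamma)$ steals.
\end{theorem}
\begin{proof}
For nonempty $T\subseteq S_i$, \eqref{eq:first} gives $b(T)\le\mu(T)+\max_{j\in T}(u_j-\mu_j)\le v_i(T)$. When the procedure stops we have $q\le b$, so the allocation is stable.

A steal of $j$ has gain greater than $b_j-\mu_j\ge(u_j-\mu_j)/m\ge0$. Call it \emph{upward} if the thief's single-item value exceeds $u_j$, and \emph{downward} otherwise. The thief's single-item value is positive, so in a downward steal it is at most $u_j-\Gamma$. Then $\mu_j$, which is smaller than his offer, is smaller than $u_j-\Gamma$, and the gain exceeds $\Gamma/m$. The number $D$ of downward steals is thus at most $m\cdot\OPT/\Gamma$. An item makes at most $n-1$ upward moves in a row, so there are at most $(n-1)(m+D)$ upward steals.
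\end{proof}

\runin{Ties and Many Scales.} Theorem~\ref{thm:balanced} allows no ties, and it measures gaps relative to $\OPT$. We now remove both restrictions. We also treat a second class of instances, in which ties are unrestricted. Call a valuation $v$ \emph{$\gamma$-gapped} if for all $S$ and $j\notin S$, either $v(j|S)=v(j)$ or $v(j|S)\le(1-\gamma)v(j)$. An example is a weighted coverage function in which each element covered by an item carries at least a $\gamma$ fraction of that item's weight.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that converts any allocation into an equilibrium with at least the same welfare, and runs in time
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $\poly(n,m)\cdot(m+1)^{t-1}/\gamma$ if the instance is $(t,\gamma)$-separated, for a given $t\le n$;
\item $\poly(n,m)/\gamma$ if all valuations are $\gamma$-gapped.
\end{itemize}
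\end{theorem}

Bidder $i$ is a \emph{competitor} for item $j$ if $u_{ij}>0$. Both cases use the following structure.

\begin{definition}
A \emph{$(t,\beta)$-tier system}, where $0<\beta\le1$, gives for every item $j$ an ordered partition of its competitors into \emph{tiers} of at most $t$ bidders each, such that:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(T1)] If $i$ and $i'$ are in the same tier, then $u_{i'j}\le3u_{ij}$.
\item[(T2)] If $i$ is in a higher tier than $i'$, and $v_i(j|S)<u_{i'j}$ for a bundle $S\not\ni j$, then $v_i(j|S)\le(1-\beta)u_{ij}$.
\end{enumerate}
\end{definition}

\begin{claim}\label{cl:tiers}
A $(t,\gamma)$-separated instance has a $(t,\gamma/t)$-tier system. An instance with $\gamma$-gapped valuations has a $(1,\gamma)$-tier system. Both can be computed from the single-item values.
\end{claim}
\begin{proof}
In the first case, we may take $\gamma$ to be the largest value for which the instance is $(t,\gamma)$-separated, and this is determined by the single-item values. Let $\beta=\gamma/t$. List the positive values for item $j$ as $a_1\ge a_2\ge\cdots$, and cut the list after $a_s$ whenever $a_{s+1}\le(1-\beta)a_s$. The pieces are the tiers, with larger values higher. If one tier contained $a_s,\ldots,a_{s+t}$, then $a_{s+t}>(1-\beta)^ta_s\ge(1-\gamma)a_s$, contradicting separation. So tiers have at most $t$ members. For $t\ge2$, the ratio between two values in a tier is at least $(1-1/t)^{t-1}>1/3$, which gives (T1). If $i$ is in a higher tier than $i'$ then $u_{i'j}\le(1-\beta)u_{ij}$, which gives (T2).

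In the second case, make each competitor a tier, and order them by value, breaking ties arbitrarily. If $v_i(j|S)<u_{i'j}\le u_{ij}$, then $v_i(j|S)\le(1-\gamma)u_{ij}$ because $v_i$ is gapped.
\end{proof}

Within tiers we use the procedure TOP-STEAL of \cite{DFK}. The appendix gives a short proof of the form that we need.

\begin{lemma}[\cite{DFK}]\label{lem:top}
Consider an allocation in which every allocated item $j$ comes with a set $A_j$ of at most $t$ bidders that contains its holder. Let $q^A_j$ denote the largest offer for $j$ by a bidder of $A_j$ other than the holder, or $0$ if there is none. In time $\poly(n,m)\cdot(m+1)^{t-1}$ one can reallocate the same items, each $j$ to a member of $A_j$, so that the welfare does not decrease and $q^A(T)\le v_i(T)$ for all $i$ and all $T\subseteq S_i$.
\end{lemma}

We can now state the algorithm. It receives an allocation $S^0$ and a $(t,\beta)$-tier system. Every item $j$ has an \emph{account} $c_j$, initially $0$. The quantities $u_j$, $\mu_j$ and $q_j$ always refer to the current allocation.

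\vspace{0.1in}\noindent\textbf{The Steal-and-Discard Procedure}
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item\label{st:discard} While some allocated item $j$ has $\mu_j\le c_j$, \emph{discard} one such item: remove it from its holder and leave it unallocated.
\item\label{st:top} Apply Lemma~\ref{lem:top}, where $A_j$ is the tier of $j$ that contains its holder.
\item\label{st:stop} If the allocation is stable, return the equilibrium given by Lemma~\ref{lem:stable}.
\item\label{st:up} Otherwise, suppose that some bidder's offer for an item $j$ exceeds $\mu_j$, and that he is in a higher tier of $j$ than the holder. Then he steals $j$. Go to Step~\ref{st:discard}.
\item\label{st:pay} Otherwise, let $j^*$ be an allocated item with the smallest $u_{j^*}$. Perform a steal with the largest possible gain $g$, and add $g$ to $c_{j^*}$. Go to Step~\ref{st:discard}.
\end{enumerate}

After Step~\ref{st:discard} every allocated item has $\mu_j>c_j\ge0$. So its holder is a competitor, and Step~\ref{st:top} is well defined. The item stolen in Step~\ref{st:pay} need not be $j^*$. We first show that this step earns a noticeable fraction of the value of $j^*$.

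\begin{claim}\label{cl:gain}
In Step~\ref{st:pay} we have $g>\beta u_{j^*}/m$, where $u_{j^*}$ is measured before the steal.
\end{claim}
\begin{proof}
The allocation is not stable, so it has a minimal violated set $T\subseteq S_i$. By Claim~\ref{cl:key}, every $j\in T$ has $q_j>\mu_j\ge0$. Hence every bidder who offers $q_j$ is a competitor for $j$. He is not in a higher tier than $i$, since Step~\ref{st:up} did not apply.

If $q_j=q^A_j$ for all $j\in T$, then $q^A(T)>v_i(T)$, contrary to Step~\ref{st:top}. So for some $j\in T$ the offer $q_j$ comes from a bidder $i'$ in a lower tier than $i$. Then $\mu_j<q_j\le u_{i'j}$, and (T2) gives $u_j-\mu_j\ge\beta u_j$. By Claim~\ref{cl:key}, $g>\beta u_j/m\ge\beta u_{j^*}/m$.
\end{proof}

\begin{claim}\label{cl:welfare}
The welfare is always at least $W(S^0)$.
\end{claim}
\begin{proof}
Let $c$ be the sum of the accounts of the allocated items. We check that $W(S)-c$ never decreases. Discarding $j$ lowers $W(S)$ by $\mu_j$ and lowers $c$ by $c_j\ge\mu_j$. Steps~\ref{st:top} and~\ref{st:up} do not lower $W(S)$ and do not change $c$. Step~\ref{st:pay} adds $g>0$ to both. Since $c$ starts at $0$ and is never negative, the claim follows.
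\end{proof}

\begin{claim}\label{cl:rounds}
The procedure returns after at most $5n^2m^2/\beta$ rounds.
\end{claim}
\begin{proof}
Fix an item $j$ and a tier $C$ of $j$, and let $\bar u=\max_{i\in C}u_{ij}$. Consider the executions of Step~\ref{st:pay} in which $j^*=j$ and the holder of $j$ is in $C$. By Claim~\ref{cl:gain} and (T1), each of them adds more than $\beta\bar u/(3m)$ to $c_j$.

In each such round, $j$ was already held in $C$ at the end of Step~\ref{st:discard}, because Step~\ref{st:top} keeps items within their tiers. As $j$ was not discarded, we had $c_j<\mu_j\le\bar u$ at that moment. Accounts never decrease, so there are at most $3m/\beta+1\le4m/\beta$ such executions. There are at most $nm$ pairs $(j,C)$. Hence the total number $D$ of executions of Step~\ref{st:pay} is at most $4nm^2/\beta$.

An allocated item changes tiers only in Steps~\ref{st:up} and~\ref{st:pay}. The former moves one item up by at least one tier, and the latter moves one item down by at most $n-1$ tiers. So Step~\ref{st:up} is executed at most $(n-1)(m+D)$ times. The number of rounds is at most $1+(n-1)m+nD\le5n^2m^2/\beta$.
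\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the procedure with the tiers of Claim~\ref{cl:tiers}. Each round takes time $\poly(n,m)\cdot(m+1)^{t-1}$, and Claim~\ref{cl:rounds} bounds the number of rounds. By Claim~\ref{cl:welfare} and Lemma~\ref{lem:stable}, the output is an equilibrium with welfare at least $W(S^0)$.
\end{proof}

\section{Smoothed Instances}\label{sec:smooth}

We now show that very little randomness is needed to make an instance separated.

\begin{definition}
Let $\phi\ge1$. A random profile of submodular valuations is \emph{$\phi$-smooth} if for every bidder $i$, item $j$, $a>0$ and $0<x<1$,
\[
\Pr\big[(1-x)a<u_{ij}\le a\ \big|\ u_{1j},\ldots,u_{i-1,j}\big]\le\phi x .
\]
\end{definition}

The interval $((1-x)a,a]$ meets $[0,1]$ in a set of length at most $x$, whatever $a$ is. So a random variable in $[0,1]$ with density at most $\phi$ falls in this interval with probability at most $\phi x$, and the same is true of any fixed nonnegative multiple of it. Both models of the introduction are therefore $\phi$-smooth. The definition also allows zero values, arbitrary correlation across items, and an arbitrary common component across bidders.

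\begin{theorem}\label{thm:smooth}
On a $\phi$-smooth profile, the algorithm of Theorem~\ref{thm:main} with $t=2$ converts any allocation into an equilibrium with at least the same welfare in expected time $\poly(n,m)\cdot\phi$. The allocation may depend arbitrarily on the realized valuations.
\end{theorem}
\begin{proof}
Let $0<\gamma<1$. If the instance is not $(2,\gamma)$-separated, there are an item $j$ and bidders $i_0<i_1<i_2$ whose values for $j$ are positive and have pairwise ratios greater than $1-\gamma$. Fix such a choice of $j,i_0,i_1,i_2$, and reveal the values for $j$ in the order of the bidders. Given $u_{i_0j}=c>0$, each of $u_{i_1j}$ and $u_{i_2j}$ must lie in $((1-x)a,a]$, where $a=c/(1-\gamma)$ and $x=1-(1-\gamma)^2\le2\gamma$. This has probability at most $(2\phi\gamma)^2$. A union bound gives
\[
\Pr[\text{the instance is not $(2,\gamma)$-separated}]\ \le\ m\binom n3(2\phi\gamma)^2\ \le\ (K\gamma)^2,\qquad K=\phi\sqrt{mn^3}.
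\]
Let $\gamma^*$ be the largest $\gamma\le1$ for which the instance is $(2,\gamma)$-separated. It is positive almost surely, and
\[
\E[1/\gamma^*]\le\int_0^\infty\min\{1,(K/z)^2\}\,dz=2K .
\]
For every starting allocation, the running time is at most $\poly(n,m)/\gamma^*$.
\end{proof}

The continuous greedy algorithm \cite{V08,CCPV11} uses value queries to find, in polynomial time, an allocation with expected welfare at least $(1-1/e)\OPT$. Applying Theorem~\ref{thm:smooth} to its output gives:

\begin{corollary}
On a $\phi$-smooth profile, an equilibrium with expected welfare at least $(1-1/e)\OPT$ can be found in expected time $\poly(n,m)\cdot\phi$.
\end{corollary}

The ratio cannot be improved, even if the output need not be an equilibrium. Suppose that for some constant $\delta>0$ the ratio $1-1/e+\delta$ were achievable on smooth profiles with polynomially many value queries. Given any instance, we could scale its valuations by independent uniform numbers from $[1-\delta/2,1]$ and obtain the ratio $1-1/e+\delta/2$ for the original instance. This is known to require exponentially many value queries \cite{MSV08}.

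Next we move the randomness from the bidders to the seller. In the \emph{weighted} auction with public weights $\lambda_i>0$, item $j$ goes to a bidder $i$ who maximizes $\lambda_ib_i(j)$, and he pays $\max_{i'\ne i}\lambda_{i'}b_{i'}(j)/\lambda_i$.

\begin{corollary}\label{cor:weighted}
Let $0<\eps<1$, and let the weights be independent and uniform in $[1-\eps,1]$. For every submodular profile and every allocation $S$, an equilibrium of the weighted auction with welfare at least $(1-\eps)W(S)$ can be found in expected time $\poly(n,m)/\eps$.
\end{corollary}
\begin{proof}
Multiplying the bids and the utility of each bidder $i$ by $\lambda_i$ turns the weighted auction into the ordinary auction with valuations $\lambda_iv_i$, and preserves the no-overbidding condition. This profile is $(1/\eps)$-smooth, so Theorem~\ref{thm:smooth} applies. The resulting allocation $S'$ satisfies $W(S')\ge\sum_i\lambda_iv_i(S'_i)\ge\sum_i\lambda_iv_i(S_i)\ge(1-\eps)W(S)$.
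\end{proof}

In the second model of the introduction, no coordination of the steals is needed.

\begin{corollary}
Suppose that the single-item values lie in $[0,1]$, have densities at most $\phi$, and are independent across bidders. Then the longest run of the balanced stealing procedure, over all starting allocations and all choices of steals, has expected length $O(\phi n^3m^4\log n)$.
\end{corollary}
\begin{proof}
Let $\Gamma$ be the smallest difference between two bidders' values for the same item. Then $\Pr[\Gamma<x]\le n^2m\phi x$. Let $X$ be the length of the longest run minus $nm$. Since $\OPT\le m$, Theorem~\ref{thm:balanced} gives $X\le nm^2/\Gamma$, and so $\Pr[X>z]\le n^3m^3\phi/z$. Also $X\le n^m$, because the welfare increases with each steal. Hence $\E[X]\le1+\int_1^{n^m}(n^3m^3\phi/z)\,dz=1+\phi n^3m^4\ln n$.
\end{proof}

\section{An Impossibility Result for Local Maxima}\label{sec:local}

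Our algorithms stop at a stable allocation, which need not be a local maximum. This section shows that they could not do otherwise.

\begin{theorem}\label{thm:local}
There is a family of pairs $(v_1,v_2)$ of submodular valuations on $m$ items such that, for every choice of $\lambda_1,\lambda_2\in[1/2,1]$, finding a local maximum for $(\lambda_1v_1,\lambda_2v_2)$ requires $2^{\Omega(m)}$ bits of randomized communication. The family does not depend on $\lambda_1,\lambda_2$, and the bound also holds when they are drawn from any distribution.
\end{theorem}

We start from the theorem of \cite{BDN19}, which uses a reduction of \cite{BDO18}: finding a local maximum for two submodular valuations $h_1,h_2$ on a set $M_0$ requires $2^{\Omega(|M_0|)}$ bits of randomized communication. The hard instances encode local search on the odd graph, for functions whose range is polynomial in the number of vertices. After scaling, their values are integers bounded by $H=2^{O(|M_0|)}$.

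These instances rely on the marginal values of the two bidders being very close, and random scaling destroys this. We add items that make every local maximum carry out a binary search for $\lambda_2/\lambda_1$. The valuation of bidder $1$ then reads off the result and undoes the scaling.

Let $L=\lceil\log_2(7H)\rceil$, $\rho=2^{-L}$ and $\eta=\rho^{L+1}/H$. Add $L$ new items, named $1,\ldots,L$, so that $m=|M_0|+L=O(|M_0|)$. Write $[r]=\{1,\ldots,r\}$. For $B\subseteq[L]$ and $S\subseteq M_0$, define
\begin{align*}
\theta(B)&=4-3\sum_{r\in B}2^{-r}\ \in(1,4],\\
v_1(S\cup B)&=\sum_{r\in B}\rho^r\,\theta(B\cap[r])+\eta\,\theta(B)\,h_1(S),\\
v_2(S\cup B)&=2\Big(\sum_{r\in B}\rho^r+\eta\,h_2(S)\Big).
\end{align*}
Each $v_i$ is determined by $h_i$. The welfare of the scaled instance is $\lambda_1(v_1+\kappa v_2/2)$, where $\kappa=2\lambda_2/\lambda_1\in[1,4]$.

\begin{claim}
Both valuations are monotone and submodular.
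\end{claim}
\begin{proof}
This is clear for $v_2$. For $v_1$, the marginal value of $j\in M_0\setminus S$ is $\eta\,\theta(B)h_1(j|S)$, which is nonnegative and nonincreasing in $S$ and $B$. The marginal value of $r\in[L]\setminus B$ is
\[
\rho^r\,\theta\big((B+r)\cap[r]\big)-3\cdot2^{-r}\Big(\sum_{s\in B,\,s>r}\rho^s+\eta\,h_1(S)\Big),
\]
which is also nonincreasing in $S$ and $B$. The subtracted term is at most $\frac32\sum_{s>r}\rho^s\le3\rho^{r+1}$. Thus
\begin{equation}\label{eq:marg}
\theta\big((B+r)\cap[r]\big)-3\rho\ \le\ \rho^{-r}\,v_1(r|S\cup B)\ \le\ \theta\big((B+r)\cap[r]\big).
\end{equation}
The left side is positive, since $\theta>1$ and $\rho\le1/7$.
\end{proof}

\begin{claim}\label{cl:calibrate}
If bidder $1$ holds $S\cup B$ in a local maximum of the scaled instance, then $\kappa\le\theta(B)\le\kappa+6\rho$.
\end{claim}
\begin{proof}
In units of $\lambda_1$, bidder $2$ has marginal value $\kappa\rho^r$ for item $r$. If $B=\emptyset$, then $\theta(B)=4\ge\kappa$. Otherwise let $r=\max B$. Moving $r$ to bidder $2$ does not help, so \eqref{eq:marg} applied to $B-r$ gives $\theta(B)\ge\kappa$.

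If $B=[L]$, then $\theta(B)=1+3\rho\le\kappa+3\rho$. Otherwise let $r$ be the largest index outside $B$. Moving $r$ to bidder $1$ does not help, so \eqref{eq:marg} gives $\theta((B+r)\cap[r])\le\kappa+3\rho$. The set $B$ contains $r+1,\ldots,L$, and $\sum_{s=r+1}^L2^{-s}=2^{-r}-\rho$. Therefore $\theta(B)=\theta((B+r)\cap[r])+3\rho\le\kappa+6\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take a local maximum of the scaled instance, in which bidder $1$ holds $S\cup B$. We show that $(S,M_0\setminus S)$ is a local maximum for $(h_1,h_2)$. If it is not, then moving some item of $M_0$ changes $h_1$ and $h_2$ by integers $d_1$ and $d_2$ with $d_1+d_2\ge1$ and $|d_1|\le H$. By Claim~\ref{cl:calibrate}, the same move changes the scaled welfare by
\[
\lambda_1\eta\big(\theta(B)d_1+\kappa d_2\big)=\lambda_1\eta\big(\kappa(d_1+d_2)+(\theta(B)-\kappa)d_1\big)\ \ge\ \lambda_1\eta(1-6\rho H)>0,
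\]
a contradiction. Two parties holding $h_1$ and $h_2$ can therefore build $v_1$ and $v_2$, fix or publicly sample $\lambda_1,\lambda_2$, and run a protocol for the scaled instance. This solves the problem of \cite{BDN19} with no extra communication.
\end{proof}

\appendix

\section{Missing Proofs of Section \ref{sec:alg}}

\subsection*{Proof of Lemma \ref{lem:stable}}

A submodular function can be minimized with a number of evaluations and arithmetic operations that is polynomial in the size of its ground set \cite{S00}. To test stability, minimize $v_i(T)-q(T)$ over $T\subseteq S_i$ for each $i$.

Let $S$ be stable. We first allocate the remaining items one at a time, giving each item $j$ to a bidder $i$ who maximizes $v_i(j|S_i)$. This does not lower the welfare, and it does not raise any offer for a previously allocated item. For every subset $T$ of the old bundle $S_i$,
\[
q(T)+q_j\ \le\ v_i(T)+v_i(j|S_i)\ \le\ v_i(T+j).
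\]
So stability is preserved, and we may assume that all items are allocated.

Start with $b=q$. For each $i$ and each $j\in S_i$ in turn, increase $b_j$ by the minimum of $v_i(T)-b(T)$ over the sets $T\subseteq S_i$ that contain $j$. This is again a submodular minimization. At the end $b\ge q$, we have $b(T)\le v_i(T)$ for all $T\subseteq S_i$, and every item of $S_i$ lies in a set for which equality holds. By submodularity such sets are closed under union, so $b(S_i)=v_i(S_i)$.

Bidder $i$ bids $b_j$ on each $j\in S_i$ and $0$ elsewhere. He does not overbid, since $b(T\cap S_i)\le v_i(T\cap S_i)\le v_i(T)$ for every bundle $T$. Each item has at most one positive bid, so all payments are zero. Under any tie-breaking rule, bidder $i$ wins at least the set $P=\{j\in S_i:b_j>0\}$, and his utility is at least $v_i(P)\ge b(P)=v_i(S_i)$. In particular, the welfare is at least $W(S)$.

Suppose that bidder $i$ deviates to any other bids and wins a set $R$. He pays at least $b_j\ge q_j\ge v_i(j|S_i)$ for each $j\in R\setminus S_i$. His utility is then at most
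\[
v_i(S_i\cup R)-\sum_{j\in R\setminus S_i}v_i(j|S_i)\ \le\ v_i(S_i),
\]
so the deviation is not profitable. \qed

\subsection*{Proof of Lemma \ref{lem:top}}

The recursion is that of \cite{DFK}. Let $k$ be the number of allocated items. If $k=0$ or $t=1$ there is nothing to do. Otherwise, call a bidder \emph{top} for $j$ if he belongs to $A_j$ and has the largest value for $\{j\}$ among its members.

\vspace{0.05in}\noindent\textbf{Case 1:} \emph{Some item $j$ is held by a top bidder $i$.} Remove $j$, replace $v_i$ by the submodular valuation $v_i(\cdot|j)$, and solve the resulting instance recursively. Then give $j$ back to $i$. Welfare in the two instances differs by the constant $v_i(j)$, so it has not decreased. The offers for items other than $j$ are the same in both instances, and $q^A_j\le v_i(j)$ because $i$ is top. For $T\subseteq S_i-j$ we get
\[
q^A(T)\le v_i(T|j)\le v_i(T)\qquad\text{and}\qquad q^A(T+j)\le v_i(T|j)+v_i(j)=v_i(T+j).
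\]
The conditions for the other bidders are unchanged.

\vspace{0.05in}\noindent\textbf{Case 2:} \emph{No item is held by a top bidder.} Delete one top bidder from each $A_j$. The resulting sets $A'_j$ have at most $t-1$ members and still contain the holders. Solve this instance recursively. If now, for some $j$, the bidder deleted from $A_j$ offers more than $\mu_j$, let him steal $j$. This increases the welfare, and we continue as in Case~1 with the sets $A_j$.

Otherwise we are done. Indeed, suppose that $T\subseteq S_i$ is minimal with $q^A(T)>v_i(T)$. Every $j\in T$ then has $q^A_j>v_i(j|T-j)\ge\mu_j$, so $q^A_j$ is not the offer of the deleted bidder. Hence $q^{A'}(T)=q^A(T)>v_i(T)$, contradicting the guarantee of the recursive call.

\vspace{0.05in}\noindent The number $F(k,t)$ of calls satisfies $F(0,t)=F(k,1)=1$ and $F(k,t)\le1+F(k,t-1)+F(k-1,t)$. By induction,
\[
F(k,t)\ \le\ 2\binom{k+t-1}{t-1}-1\ \le\ 2(m+1)^{t-1}.
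\]
Each call does polynomial work apart from its recursive calls. Every valuation that arises has the form $v_i(\cdot|X)$, and is evaluated with two queries to $v_i$. \qed

\end{document}
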